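\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Covering a sphere in $\RR^d$ by $d+1$ sets\\ of the smallest diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $2u(d)$ be the infimum of the numbers $D$ such that the unit sphere in $\RR^d$ can be covered by $d+1$ sets of diameter at most $D$. We prove that $u(d)=1-(\kappa+o(1))/d$ for a constant $\kappa$ with $1/2<\kappa\leq \pi e/4$. This removes the logarithm from the lower bound of Larman and Tamvakis and determines the order of $1-u(d)$. We also disprove the conjecture that the covering generated by a regular simplex is optimal. It fails in every dimension $d\geq 5$, and it fails asymptotically, since the simplex corresponds to the constant $1/2$. Finally, we show that the order $1/d$ does not change when $O(d)$ sets are allowed.
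\end{abstract}

\noindent Keywords: Borsuk's theorem, diameter, sphere, simplex, optimal covering problem, barycentric coordinates

\section{Introduction}

By Borsuk's theorem \cite{Borsuk}, if $d$ closed sets cover the unit sphere $S^{d-1}\subset\RR^d$, then one of them has diameter $2$. With $d+1$ sets, all diameters can be made less than $2$. The question of how much less goes back at least to Hadwiger \cite{Had}.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the maximum norm, and $B^d$ for the closed unit ball of $\RR^d$. For $d\geq 2$ and $N\geq d+1$, let
$$
u(d,N):=\inf\{t : S^{d-1}\text{ is a union of $N$ sets of diameter at most }2t\},
$$
and let $u(d):=u(d,d+1)$. The following problem appears in Kalai's survey \cite[Problem 4.5 and the discussion after it]{Kal}.

\begin{problem}\label{P1}
Determine the behavior of $u(d)$. Is the covering of $S^{d-1}$ by the Voronoi cells of the vertices of a regular inscribed simplex optimal?
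\end{problem}

We call the covering in Problem \ref{P1} the simplex covering. Its cells have diameter $2u^\ast(d)$, where
\begin{equation}\label{simplex}
u^\ast(d)=\sqrt{\frac{1+c_d}{2}},\qquad
c_d=\begin{cases}
\frac{d}{d+2}, & d\text{ even},\\[1mm]
\sqrt{\frac{d-1}{d+3}}, & d\text{ odd}
\end{cases}
\end{equation}
(see the Appendix). Hence
$$
u(d)\leq u^\ast(d)=1-\frac{1}{2d}+O(d^{-2}).
$$
The equality $u(d)=u^\ast(d)$ is known for $d=2,3$ and was conjectured for all $d$, see \cite{Had,Kal}. In the other direction, Larman and Tamvakis \cite{LT} proved in 1984 that
\begin{equation}\label{LT}
u(d)\geq 1-\frac{3\ln d}{2d}+O\Big(\frac1d\Big).
\end{equation}
To our knowledge, neither the simplex covering nor the order $(\ln d)/d$ in \eqref{LT} has been improved since. An argument that uses only the measure of the largest set cannot avoid the logarithm, because a cap of relative measure $1/(d+1)$ has diameter $2-\Theta((\ln d)/d)$.

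More is known when the sets are required to be equal caps. The regular simplex then gives the best covering by $d+1$ caps, of Euclidean radius $\sqrt{2-2/d}$. A short proof and earlier references are given by Borodachov \cite[Section 3]{Bor}. Ivanov \cite{Iva} recently proved that the regular cross-polytope gives the best covering by $2d$ caps. The result on $d+1$ caps implies that $2u(d)\geq 1$. Therefore joining the sets of a covering to the origin does not increase their largest diameter, and Problem \ref{P1} is the same for $S^{d-1}$ and for $B^d$.

In this paper we show that $d(1-u(d))$ has a finite limit greater than $1/2$, and that the simplex covering is not optimal for any $d\geq 5$. We do not find the exact value of the limit, and the optimality of the simplex covering for $d=4$ remains open.

One step of our proof resembles the averaging argument of \cite{Bor}: barycentric coordinates have a fixed sum, so some facet of a simplex is no better than the average. A similar fixed sum appears at each endpoint of a diameter of a cell of the simplex covering. The diameters leaving such a point are directed to the vertices of a regular simplex. When the point moves, their lengths change, to first order, in proportion to the changes of its barycentric coordinates. Thus they cannot all decrease. However, the fixed sum is the only relation among barycentric coordinates, so any gain in the sum of all the diameters can be shared equally among them. We obtain such a gain, of second order, by twisting a hexagon of diameters.

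\section{Main results}

We first state the lower bound.

\begin{theorem}\label{lower}
For every $d\geq 2$,
$$
1-u(d)^2\leq \frac14\vol(B^d)^{2/d}\leq \frac{\pi e}{2d}.
$$
\end{theorem}

Together with \eqref{simplex}, this gives $1-u(d)=\Theta(1/d)$. The next two theorems address the two parts of Problem \ref{P1}.

\begin{theorem}\label{limit}
The limit $\kappa:=\lim\limits_{d\to\infty}d(1-u(d))$ exists, and
$$
\frac12<\kappa\leq\frac{\pi e}{4}.
$$
Furthermore, $1-u(d)^2\leq 2\kappa/d$ for every $d\geq 2$.
\end{theorem}

\begin{theorem}\label{notoptimal}
For every $d\geq 5$, we have $u(d)<u^\ast(d)$. Moreover, there are coverings of $S^{d-1}$ by $d+1$ compact sets of diameter less than $2u^\ast(d)$ that are arbitrarily close, in the Hausdorff metric, to the cells of the simplex covering.
\end{theorem}

We also obtain a bound for more than $d+1$ sets, which is the setting of \cite[Problem 4.6(i)]{Kal}.

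\begin{theorem}\label{many}
For every $d\geq 2$ and $N\geq d+1$,
$$
1-u(d,N)^2\leq\frac{e^2}{4d}\Big(4+\ln\frac Nd\Big)^2.
$$
In particular, $1-u(d,N)=\Theta(1/d)$ whenever $d+1\leq N=O(d)$.
\end{theorem}

We do not claim that the dependence on $N/d$ in Theorem \ref{many} is sharp.

The proofs use several known ideas. Lemma \ref{volume} is the argument behind Besicovitch's inequality for a cube \cite{Bes}. The combination of the Borsuk--Ulam theorem with Crofton's formula in Section \ref{smany} is familiar from waist inequalities, see Gromov \cite{Gro} and Klartag \cite{Kla}. The deformations in Section \ref{sdeform} are second-order flexes of the kind studied by Connelly and Whiteley \cite{CW}. They resemble the classical twist of a cube into a square antiprism.

\section{A short proof of the lower bound}\label{slower}

For $x,y\in S^{d-1}$, we have $|x-y|^2+|x+y|^2=4$. Therefore, for $0<\eps\leq 1$, a set $A\subset S^{d-1}$ has diameter at most $2\sqrt{1-\eps^2}$ if and only if
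\begin{equation}\label{sep}
|x+y|\geq 2\eps\quad\text{for all }x,y\in A.
\end{equation}

We call a map $F=(f_1,\ldots,f_N):\RR^d\to\RR^N$ \emph{$R$-admissible} if every $f_i$ is odd and $1$-Lipschitz and
$$
|x|\leq R\|F(x)\|_\infty,\qquad x\in\RR^d.
$$
Since $|f_i(x)|\leq|x|$, this forces $R\geq 1$. For $d\geq 1$, let $R_d$ be the infimum of all $R$ for which there is an $R$-admissible map $\RR^d\to\RR^d$. The identity map shows that $R_d\leq\sqrt d$.

\begin{lemma}\label{coordinates}
Suppose that the sets $A_1,\ldots,A_N\subset S^{d-1}$ satisfy \eqref{sep} and that the $2N$ sets $\pm A_i$ cover $S^{d-1}$. Then there is a $(1/\eps)$-admissible map $\RR^d\to\RR^N$.
\end{lemma}

\begin{proof}
If $A_i$ is empty, let $f_i:=0$. Otherwise, let $C_i:=\{\lambda x : \lambda\geq 0,\ x\in A_i\}$. For $x,y\in A_i$ and $\lambda,\mu\geq 0$,
$$
|\lambda x+\mu y|\geq(\lambda x+\mu y)\cdot\frac{x+y}{|x+y|}=(\lambda+\mu)\frac{|x+y|}{2}\geq\eps(\lambda+\mu).
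$$
Thus $|x+z|\geq\eps(|x|+|z|)$ for all $x,z\in C_i$. The function
$$
g_i(x):=\sup_{z\in C_i}\big(\eps|z|-|x-z|\big),\qquad x\in\RR^d,
$$
is finite, since $\eps\leq 1$, and it is $1$-Lipschitz. For $x\in C_i$, we have $g_i(x)\geq\eps|x|$ and $g_i(-x)\leq-\eps|x|$. Hence the odd $1$-Lipschitz function $f_i(x):=(g_i(x)-g_i(-x))/2$ satisfies $|f_i(x)|\geq\eps|x|$ on $C_i\cup(-C_i)$. These cones cover $\RR^d$.
\end{proof}

We use Borsuk's theorem in the following form (see \cite[\S 4]{Dei}). Let $U\subset\RR^d$ be a bounded open set with $0\in U=-U$. An odd continuous map $\overline U\to\RR^d$ without zeros on $\partial U$ has odd degree at $0$. Consequently, every odd continuous map $\overline U\to\RR^{d-1}$ has a zero on $\partial U$.

\begin{lemma}\label{volume}
For every $d\geq 1$, we have $R_d^{-2}\leq\frac14\vol(B^d)^{2/d}\leq\frac{\pi e}{2d}$.
\end{lemma}

\begin{proof}
Let $F:\RR^d\to\RR^d$ be $R$-admissible. The image of the boundary of the ball $RB^d$ misses the cube $(-1,1)^d$. Hence the degree of $F$ on this ball is the same at all points of the cube, and it is odd. Therefore $F(RB^d)\supset(-1,1)^d$. The rows of the derivative $DF$ have length at most $1$ almost everywhere, so $|\det DF|\leq 1$ by Hadamard's inequality. The area formula gives $2^d\leq R^d\vol(B^d)$, which proves the first inequality. Integrating $e^{-|x|^2/2}$ over $\sqrt d\,B^d$, we get $e^{-d/2}d^{d/2}\vol(B^d)\leq(2\pi)^{d/2}$; that is,
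\begin{equation}\label{ball}
\vol(B^d)\leq(2\pi e/d)^{d/2}.
\end{equation}
This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $A_1,\ldots,A_{d+1}$ cover $S^{d-1}$ and satisfy \eqref{sep} with $\eps>0$. The set $A_{d+1}$ contains no antipodal pair. Hence the sets $\pm A_1,\ldots,\pm A_d$ cover $S^{d-1}$, and $R_d\leq 1/\eps$ by Lemma \ref{coordinates}. Taking the supremum over $\eps$, we obtain
\begin{equation}\label{uR}
1-u(d)^2\leq R_d^{-2}.
\end{equation}
It remains to apply Lemma \ref{volume}.
\end{proof}

\section{Proof of Theorem \ref{many}}\label{smany}

When $N>d$, the degree of a map $\RR^d\to\RR^N$ is not defined. We replace it with a lower bound for the Gaussian area of the image. Below, $\mathcal H^k$ is the $k$-dimensional Hausdorff measure and $J_\Phi:=\det(D\Phi^{T}D\Phi)^{1/2}$.

\begin{lemma}\label{area}
Let $N>d\geq 2$, and let $\Omega\subset\RR^d$ be a bounded open set with $0\in\Omega=-\Omega$. Let $\Phi:\Omega\to\RR^N$ be odd and locally Lipschitz, and suppose that $\{x\in\Omega : |\Phi(x)|\leq\rho\}$ is compact for every $\rho>0$. Then
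$$
\int_\Omega J_\Phi\,e^{-|\Phi|^2/2}\,dx\geq(2\pi)^{d/2}.
$$
\end{lemma}

\begin{proof}
Let $M:=\Phi(\Omega)$ and $M_\rho:=M\cap\rho S^{N-1}$. The closure of the open set $U_\rho:=\{x\in\Omega : |\Phi(x)|<\rho\}$ lies in $\Omega$, and $\Phi(\partial U_\rho)\subset M_\rho$. Let $E\subset\RR^N$ be a linear subspace of codimension $d-1$. By Borsuk's theorem, the projection of $\Phi$ onto $E^\perp$ vanishes at some point of $\partial U_\rho$. Thus $M_\rho$ meets every such $E$ in at least two points.

A great $(d-1)$-dimensional subsphere of $\rho S^{N-1}$ meets almost every such $E$ in exactly two points. The set $M_\rho$ is $(d-1)$-rectifiable for almost every $\rho$, see \cite[3.2.22]{Fed}. For these $\rho$, Crofton's formula on the sphere \cite[3.2.48]{Fed} gives
$$
\mathcal H^{d-1}(M_\rho)\geq\rho^{d-1}\mathcal H^{d-1}(S^{d-1}).
$$
We apply the area formula and then the coarea formula for the $1$-Lipschitz function $|y|$ on $M$:
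\begin{align*}
\int_\Omega J_\Phi\,e^{-|\Phi|^2/2}\,dx&\geq\int_M e^{-|y|^2/2}\,d\mathcal H^d(y)\\
&\geq\mathcal H^{d-1}(S^{d-1})\int_0^\infty\rho^{d-1}e^{-\rho^2/2}\,d\rho=(2\pi)^{d/2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Suppose that $N$ sets satisfying \eqref{sep} with $\eps>0$ cover $S^{d-1}$. Let $F$ be the map from Lemma \ref{coordinates}, and let $\Omega:=\{x : \|F(x)\|_\infty<1\}$. Then $\Omega\subset\eps^{-1}B^d$. Put $\theta:=d/N$ and
$$
I:=\int_0^\infty\frac{dv}{\sqrt{e^{\theta+v^2}-1}},\qquad
\psi(y):=\frac1I\int_0^y\frac{dv}{\sqrt{e^{\theta+v^2}-1}}.
$$
The function $\psi$ is an odd diffeomorphism of $\RR$ onto $(-1,1)$. Its inverse $\varphi$ satisfies $(\varphi')^2=I^2(e^{\theta+\varphi^2}-1)$. The map $\Phi:\Omega\to\RR^N$ with coordinates $\Phi_i:=\varphi\circ f_i$ satisfies the assumptions of Lemma \ref{area}.

Let $a_i:=e^{\theta+\Phi_i^2}-1$. Then $|\nabla\Phi_i|^2\leq I^2a_i$ almost everywhere. By the Cauchy--Binet formula and Hadamard's inequality,
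$$
J_\Phi^2\leq I^{2d}\sum_{i_1<\cdots<i_d}a_{i_1}\cdots a_{i_d}\leq I^{2d}\prod_{i=1}^N(1+a_i)=I^{2d}e^{d+|\Phi|^2}.
$$
Lemma \ref{area} and \eqref{ball} now give
$$
(2\pi)^{d/2}\leq I^de^{d/2}\vol(\Omega)\leq I^de^{d/2}\eps^{-d}(2\pi e/d)^{d/2};
$$
that is, $\eps\leq eI/\sqrt d$. Since $e^w-1\geq\max\{w,w^2\}$ for $w\geq 0$,
$$
I\leq\int_0^1\frac{dv}{\sqrt{\theta+v^2}}+\int_1^\infty\frac{dv}{v^2}=\ln\frac{1+\sqrt{1+\theta}}{\sqrt\theta}+1\leq 2+\frac12\ln\frac Nd.
$$
This proves the inequality of the theorem. The last assertion follows from it and from $u(d,N)\leq u^\ast(d)$.
\end{proof}

\section{Proof of Theorems \ref{limit} and \ref{notoptimal}}\label{sdeform}

Both theorems rely on one deformation lemma. Let $S$ be the unit sphere of a finite-dimensional Euclidean space, and let $\mathcal V$ be a finite family of compact subsets of $S$, which we call cells. Let $0<c<1$. Assume that $x\cdot y\geq-c$ whenever $x$ and $y$ lie in a common cell, with equality for only finitely many pairs. We call these pairs, and their points, \emph{critical}.

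For every critical point $p$, fix an orthogonal decomposition $p^\perp=T_p\oplus W_p$. Let $\pi_p$ and $\nu_p$ be the orthogonal projections onto $T_p$ and $W_p$. We assume that there is $\gamma>0$ such that, whenever a critical pair $(p,q)$ lies in a cell $V$,
\begin{equation}\label{nondeg}
T_p\perp q,\qquad T_p\perp T_q,\qquad\nu_p(x)\cdot q\geq\gamma|\nu_p(x)|\quad\text{for all }x\in V.
\end{equation}

\begin{lemma}\label{deform}
Suppose that vectors $\xi_p,\zeta_p\in W_p$ and a linear map $L_p:T_p\to W_p$ are given for every critical point $p$. For a critical pair $(p,q)$, define $g_{pq}\in T_p$ by
$$
g_{pq}\cdot w=L_pw\cdot q+w\cdot\xi_q,\qquad w\in T_p.
$$
Assume that every critical pair satisfies
\begin{equation}\label{first}
\xi_p\cdot q+\xi_q\cdot p=0
\end{equation}
and $\Delta_{pq}>0$, where
$$
\Delta_{pq}:=\zeta_p\cdot q+\zeta_q\cdot p+\xi_p\cdot\xi_q+\frac c2\big(|\xi_p|^2+|\xi_q|^2\big)-\frac{|g_{pq}|^2+|g_{qp}|^2}{2c}.
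$$
Then there are continuous surjections $h:S\to S$, arbitrarily close to the identity in the uniform norm, such that $h(x)\cdot h(y)>-c$ whenever $x$ and $y$ lie in a common cell.

If, in addition, the set of critical points is antipodal, $\xi_{-p}=-\xi_p$, and all $\zeta_p$ and $L_p$ are zero, then $h$ can be chosen odd.
\end{lemma}

\begin{proof}
Choose continuous vector-valued functions $\xi$ and $\zeta$ on $S$ such that
$$
\xi(x)=\xi_p+L_p\pi_p(x),\qquad\zeta(x)=\zeta_p
$$
in a neighborhood of each critical point $p$. Under the additional assumptions, take $\zeta=0$ and replace $\xi$ with its odd part. For small $\tau>0$, let
$$
H(x):=x+\tau\xi(x)+\tau^2\zeta(x),\qquad h(x):=H(x)/|H(x)|.
$$
The map $h$ is homotopic to the identity and hence surjective. We need to show that
$$
\Psi(x,y):=H(x)\cdot H(y)+c\,|H(x)|\,|H(y)|
$$
is positive for $x,y$ in a cell $V$.

First let $(x,y)$ be close to a critical pair $(p,q)$ of $V$. Write
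$$
x=\lambda p+w+v,\qquad y=\lambda'q+w'+v',
$$
where $w\in T_p$, $v\in W_p$, $w'\in T_q$, and $v'\in W_q$. Put
$$
\mu:=|v|+|v'|,\qquad\delta:=\tau+|w|+|w'|+\mu.
$$
We use the sign $\simeq$ for equality up to $O(\delta^3+\delta\mu)$, with constants independent of $x$, $y$, and $\tau$. We have $\lambda\simeq 1-|w|^2/2$ and $H(x)=\lambda p+w+z$, where
$$
z:=v+\tau\xi_p+\tau L_pw+\tau^2\zeta_p\in W_p.
$$
Hence $|H(x)|^2=1-|v|^2+|z|^2\simeq 1+\tau^2|\xi_p|^2$. Analogous formulas hold for $H(y)=\lambda'q+w'+z'$. By \eqref{nondeg}, $w\cdot q=w'\cdot p=w\cdot w'=0$. Therefore
\begin{align*}
H(x)\cdot H(y)&=-c\lambda\lambda'+\lambda'z\cdot q+\lambda z'\cdot p+w\cdot z'+w'\cdot z+z\cdot z'\\
&\simeq-c+\frac c2\big(|w|^2+|w'|^2\big)+z\cdot q+z'\cdot p\\
&\qquad+\tau w\cdot\xi_q+\tau w'\cdot\xi_p+\tau^2\xi_p\cdot\xi_q.
\end{align*}
Substituting $z$ and $z'$, using \eqref{first}, and completing the squares, we obtain
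$$
\Psi(x,y)\simeq v\cdot q+v'\cdot p+\frac c2\Big|w+\frac\tau c\,g_{pq}\Big|^2+\frac c2\Big|w'+\frac\tau c\,g_{qp}\Big|^2+\tau^2\Delta_{pq}.
$$
By \eqref{nondeg}, the sum of the first two terms is at least $\gamma\mu$. The other three terms make up a positive definite quadratic form in $(w,w',\tau)$. Thus, for $\delta\leq 1$, the right-hand side is at least a positive constant times $\mu+\delta^2$. Consequently, there is $\delta_0>0$ such that $\Psi(x,y)>0$ for $0<\delta<\delta_0$.

We have found open neighborhoods of the critical pairs in $V\times V$, independent of $\tau$, on which $\Psi>0$ for all small $\tau>0$. On the compact remainder of $V\times V$, the function $x\cdot y+c$ is bounded below by a positive constant, and $\Psi$ converges to it uniformly as $\tau\to 0$. Hence $\Psi>0$ on $V\times V$ for all small $\tau>0$.
\end{proof}

We now describe the simplex covering. Let $n:=d+1$, $[n]:=\{1,\ldots,n\}$, $r:=\lfloor d/2\rfloor$, and $s:=\lceil d/2\rceil$. We identify $S^{d-1}$ with the unit sphere $S$ of the hyperplane $x_1+\cdots+x_n=0$ in $\RR^n$. The cells are
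$$
V_i:=\{x\in S : x_i=\max_j x_j\},\qquad i\in[n].
$$
For a non-empty proper subset $X\subset[n]$ with indicator vector $\one_X$, let
$$
p_X:=\alpha_X\Big(\one_X-\frac{\#X}{n}\one_{[n]}\Big)\in S,\qquad\alpha_X:=\sqrt{\frac{n}{\#X\,(n-\#X)}}.
$$
Let $G$ be the graph whose vertices are the subsets of $[n]$ of size $r+1$ or $s+1$, with $X\sim Y$ if $X\cup Y=[n]$ and $\#(X\cap Y)=1$. The neighbors of $X$ are the $\#X$ sets
$$
X^i:=([n]\setminus X)\cup\{i\},\qquad i\in X.
$$
In two steps one can exchange any element of $X$ for any element outside $X$, so $G$ is connected. By Proposition \ref{diam} in the Appendix, the cells $V_i$ fit the setting above with
$$
c=c_d=\sqrt{\frac{rs}{(r+1)(s+1)}},
$$
and the critical pairs in $V_i$ are the pairs $(p_X,p_{X^i})$, where $X$ is a vertex of $G$ containing $i$. We write $X$ instead of $p_X$ in subscripts.

Let $W_X$ and $T_X$ consist of the vectors with zero sum of coordinates that are supported on $X$ and on $[n]\setminus X$, respectively. Then
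\begin{equation}\label{bary}
z\cdot p_{X^i}=\alpha_{X^i}z_i,\qquad z\in W_X,\ \ i\in X,
\end{equation}
and the factor $\alpha_{X^i}$ does not depend on $i$. Thus the projections of the points $p_{X^i}$ onto $W_X$ are the vertices of a regular simplex. Up to a common factor and a common shift, the numbers \eqref{bary} are the barycentric coordinates of $z$ relative to this simplex. We will use this fact in the following form, which is immediate from \eqref{bary}.

\medskip
\noindent(B) \emph{The map $z\mapsto(z\cdot p_Y)_{Y\sim X}$ is a linear isomorphism of $W_X$ onto the space of families of real numbers with zero sum.}
\medskip

Let us verify \eqref{nondeg}. If $Y=X^i$, then $p_Y$ is constant on $[n]\setminus X$, and the complements of $X$ and $Y$ are disjoint. This gives the two orthogonality relations. For $x\in V_i$, the vector $v=\nu_X(x)$ is obtained by restricting $x$ to $X$ and subtracting the mean. Its coordinates have zero sum, and the largest is $v_i$. Hence $|v|\leq\sum_j|v_j|\leq 2nv_i$, and the inequality in \eqref{nondeg} follows from \eqref{bary}.

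Property (B) reduces all the inequalities $\Delta_{XY}>0$ to a single one.

\begin{lemma}\label{average}
Suppose that the vectors $\xi_X\in W_X$ satisfy \eqref{first} on every edge of $G$. Let $\Xi_X:=\sum_{Y\sim X}\xi_Y$ and
\begin{equation}\label{Q}
\mathcal Q:=\sum_{\{X,Y\}:\,X\sim Y}\xi_X\cdot\xi_Y+\frac c2\sum_X\#X\,|\xi_X|^2-\frac1{2c}\sum_X\frac{|\pi_X(\Xi_X)|^2}{\#X}.
\end{equation}
If $\mathcal Q>0$, then $L_X$ and $\zeta_X$ can be chosen so that $\Delta_{XY}>0$ on every edge.
\end{lemma}

\begin{proof}
For $w\in T_X$, the numbers $w\cdot(\Xi_X/\#X-\xi_Y)$, $Y\sim X$, have zero sum. By (B), there is a linear map $L_X:T_X\to W_X$ such that they are equal to $L_Xw\cdot p_Y$. Then $g_{XY}=\pi_X(\Xi_X)/\#X$ for every $Y\sim X$. With this choice and with all $\zeta_X=0$, the sum of $\Delta_{XY}$ over the edges of $G$ equals $\mathcal Q$.

Consider the linear map that sends a family $(\zeta_X)$, $\zeta_X\in W_X$, to the function $\zeta_X\cdot p_Y+\zeta_Y\cdot p_X$ on the edges. By (B), a function on the edges is orthogonal to the range of this map if and only if, for every vertex, it is constant on the edges at that vertex. Since $G$ is connected, such functions are exactly the constants. Hence the range consists of all functions with zero sum. We can therefore choose $(\zeta_X)$ so that every $\Delta_{XY}$ equals $\mathcal Q$ divided by the number of edges.
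\end{proof}

\begin{proof}[Proof of Theorem \ref{notoptimal}]
Since $d\geq 5$, we have $r\geq 2$ and $s\geq 3$. Split $\{4,\ldots,n\}$ into sets $P$ and $Q$ with $\#P=r-1$ and $\#Q=s-1$. For $k=1,2,3$, let
$$
X_k:=P\cup(\{1,2,3\}\setminus\{k\}),\qquad Y_k:=Q\cup(\{1,2,3\}\setminus\{k\}).
$$
These six vertices form a hexagon in $G$, with the edges $X_k\sim Y_l$, $k\neq l$. The remaining neighbors of $X_k$ are the sets $Q\cup\{k,j\}$, $j\in P$. The remaining neighbors of $Y_k$ are the sets $P\cup\{k,j\}$, $j\in Q$. We call the sets in these two lists outer vertices. None of them is on the hexagon, since each contains only one of $1,2,3$. They are pairwise distinct, because $\#Q\geq 2$. Thus every outer vertex has exactly one neighbor on the hexagon.

Put $\alpha:=\alpha_{X_k}$ and $\beta:=\alpha_{Y_k}$, so that
\begin{equation}\label{ab}
\alpha^2=\frac{n}{(r+1)s},\qquad\beta^2=\frac{n}{(s+1)r},\qquad\alpha\beta=\frac{nc}{rs}.
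\end{equation}
Let $a_1:=\be_2-\be_3$, $a_2:=\be_3-\be_1$, and $a_3:=\be_1-\be_2$, where $\be_j$ are the standard basis vectors. Define
$$
\xi_{X_k}:=\alpha a_k\in W_{X_k},\qquad\xi_{Y_k}:=\beta a_k\in W_{Y_k},
$$
and let $\xi_X:=0$ at all other vertices.

We check \eqref{first} using \eqref{bary}. If $\{i,k,l\}=\{1,2,3\}$, then $X_k\cap Y_l=\{i\}$ and
$$
\xi_{X_k}\cdot p_{Y_l}+\xi_{Y_l}\cdot p_{X_k}=\alpha\beta\,(a_k+a_l)\cdot\be_i=-\alpha\beta\,a_i\cdot\be_i=0.
$$
On an edge between the hexagon and an outer vertex, the common element of the two sets lies in $P\cup Q$, and both terms in \eqref{first} vanish. On the other edges, $\xi$ is zero at both ends.

We now compute the three terms in \eqref{Q}. Since $a_k\cdot a_l=-1$ for $k\neq l$, the first is $-6\alpha\beta$. Since $|a_k|^2=2$, the second is
$$
3c\big((r+1)\alpha^2+(s+1)\beta^2\big)=\frac{3nc}{rs}(r+s).
$$
The hexagon contributes nothing to the third term, because $\Xi_{X_k}=-\beta a_k\in W_{X_k}$ and $\Xi_{Y_k}=-\alpha a_k\in W_{Y_k}$. Each of the $3(r-1)$ outer vertices $X=Q\cup\{k,j\}$ has $\#X=s+1$ and $\Xi_X=\alpha a_k\in T_X$. Each of the $3(s-1)$ outer vertices $X=P\cup\{k,j\}$ has $\#X=r+1$ and $\Xi_X=\beta a_k\in T_X$. At the remaining vertices, $\Xi_X=0$. By \eqref{ab}, the third term equals
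$$
-\frac{3(r-1)\alpha^2}{c(s+1)}-\frac{3(s-1)\beta^2}{c(r+1)}=-\frac{3nc}{rs}\Big(\frac{r-1}{s}+\frac{s-1}{r}\Big).
$$
Consequently,
$$
\mathcal Q=\frac{3nc}{rs}\Big(r+s-2-\frac{r-1}{s}-\frac{s-1}{r}\Big)=\frac{3nc}{rs}(r-1)(s-1)\Big(\frac1r+\frac1s\Big)>0.
$$
Let $h$ be a map given by Lemmas \ref{average} and \ref{deform}. The $d+1$ compact sets $h(V_i)$ cover $S$, and their diameters are less than $\sqrt{2+2c}=2u^\ast(d)$. They can be made arbitrarily close to the cells $V_i$ by taking $h$ close to the identity.
\end{proof}

\begin{remark}
For $d=4$, the two lists of outer vertices coincide. This doubles the third term in \eqref{Q} and gives $\mathcal Q=0$, so the argument does not apply.
\end{remark}

Two more lemmas are needed for Theorem \ref{limit}. The first shows that the identity is not the best admissible map in dimension four.

\begin{lemma}\label{four}
We have $R_4<2$.
\end{lemma}

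\begin{proof}
Consider the eight cells $\pm U_i$, where $U_i:=\{x\in S^3 : x_i=\|x\|_\infty\}$. For $x,y\in U_i$, we have $|x+y|\geq x_i+y_i\geq 1$. Equality holds throughout exactly when $x$ and $y$ have all coordinates $\pm1/2$ and $x+y=\be_i$. Thus we may take $c=1/2$, and the critical pairs are
$$
p=\sigma/2,\qquad q=\sigma_i\be_i-p,\qquad\sigma\in\{-1,1\}^4,\ \ 1\leq i\leq 4.
$$
This pair lies in the cell $\sigma_iU_i$. The point $q$ is obtained from $p$ by reversing all signs except the $i$-th.

Let $T_p:=\{0\}$ and $W_p:=p^\perp$. For $x\in\sigma_iU_i$ and $v=\nu_p(x)$, the numbers $\sigma_jv_j=\sigma_jx_j-(x\cdot p)/2$ have zero sum, and the largest of them is $\sigma_iv_i=v\cdot q$. Hence \eqref{nondeg} holds with $\gamma=1/8$.

Take $\zeta_p:=0$, $L_p:=0$, and
$$
\xi_p:=\sigma_3\sigma_4(-\sigma_2,\sigma_1,0,0)\in W_p.
$$
Then $\xi_{-p}=-\xi_p$. The $i$-th coordinate of $\xi_p$ is a constant multiple of $\prod_{j\neq i}\sigma_j$. Therefore
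$$
\xi_p\cdot q+\xi_q\cdot p=\sigma_i(\xi_p+\xi_q)\cdot\be_i=0.
$$
Furthermore, $\xi_p\cdot\xi_q=0$ for $i=1,2$ and $\xi_p\cdot\xi_q=2$ for $i=3,4$. Hence $\Delta_{pq}=\xi_p\cdot\xi_q+1>0$.

Let $h$ be the odd surjection given by Lemma \ref{deform}, and let $A_i:=h(U_i)$. The sets $\pm A_i$ cover $S^3$. By compactness, they satisfy \eqref{sep} with some $\eps>1/2$. Lemma \ref{coordinates} gives $R_4\leq 1/\eps<2$.
\end{proof}

The last lemma is an asymptotic converse to \eqref{uR}.

\begin{lemma}\label{blocks}
For every $b\geq 1$ and $d\geq 2$,
$$
1-u(d)^2\geq R_b^{-2}\big(\sqrt{d/b+b}+2\big)^{-2}.
$$
\end{lemma}

\begin{proof}
Let $F:\RR^b\to\RR^b$ be $R$-admissible. Split the coordinates of $\RR^d$ into $\lfloor d/b\rfloor$ blocks of size $b$ and fewer than $b$ blocks of size $1$. Let $m\leq d/b+b$ be the number of blocks, and write $x=(x^1,\ldots,x^m)$. Let $F_l:=F$ on the blocks of the first kind, and let $F_l$ be the identity on the others. Since $R\geq 1$, every $F_l$ is $R$-admissible. Denote by $f_1(x),\ldots,f_d(x)$ all the coordinates of the vectors $F_l(x^l)$.

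Let $\Lambda:=R(\sqrt m+2)$. The sphere $\Lambda S^{d-1}$ is covered by its $d+1$ subsets
$$
A_0:=\{x : f_i(x)\leq 1\text{ for all }i\},\qquad A_i:=\{x : f_i(x)\geq 1\},\quad 1\leq i\leq d.
$$
If $x,y\in A_i$ with $i\geq 1$, then $|x+y|\geq f_i(x)-f_i(-y)\geq 2$.

Now let $x,y\in A_0$. For every function $f_i$ belonging to the block $l$,
$$
1\geq f_i(x)\geq f_i(-y)-|x^l+y^l|\geq-1-|x^l+y^l|.
$$
Hence $|x^l|\leq R\|F_l(x^l)\|_\infty\leq R(1+|x^l+y^l|)$ for every $l$. The triangle inequality in $\RR^m$ gives $\Lambda=|x|\leq R(\sqrt m+|x+y|)$, so again $|x+y|\geq 2$.

Thus the sets $\Lambda^{-1}A_i$ cover $S^{d-1}$ and satisfy \eqref{sep} with $\eps=1/\Lambda$. Therefore $1-u(d)^2\geq\Lambda^{-2}$, and it remains to let $R\to R_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Define
$$
\kappa:=\sup_{b\geq 1}\frac{b}{2R_b^2}.
$$
Lemma \ref{volume} gives $\kappa\leq\pi e/4$, and Lemma \ref{four} gives $\kappa>1/2$. By \eqref{uR}, we have $d(1-u(d)^2)\leq 2\kappa$ for every $d\geq 2$. By Lemma \ref{blocks},
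$$
\liminf_{d\to\infty}d\big(1-u(d)^2\big)\geq\frac{b}{R_b^2}
$$
for every $b\geq 1$. Hence $d(1-u(d)^2)\to 2\kappa$. In particular, $u(d)\to 1$, and therefore $d(1-u(d))\to\kappa$.
\end{proof}

\section{Appendix}

The diameter of a regular spherical simplex, and hence formula \eqref{simplex}, is classical; see Santal\'o \cite{San}. Section \ref{sdeform} also needs the list of all pairs that attain it, so we include a proof. We keep the notation of that section.

\begin{proposition}\label{diam}
Let $d\geq 2$ and $x,y\in V_i$. Then $x\cdot y\geq-c_d$. Equality holds if and only if $x=p_X$ and $y=p_{X^i}$ for a vertex $X$ of $G$ containing $i$.
\end{proposition}

\begin{proof}
If $X\sim Y$, then
$$
p_X\cdot p_Y=\alpha_X\alpha_Y\Big(1-\frac{(r+1)(s+1)}{n}\Big)=-\alpha_X\alpha_Y\frac{rs}{n}=-c_d.
$$
Let $x,y\in V_i$ minimize the inner product, and write $x\cdot y=-t$. Then $t\geq c_d>0$. Also $t<1$, since $x_i,y_i>0$.

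Put $v_j:=\frac1n\one_{[n]}-\be_j$. Every vector $z$ with zero sum of coordinates can be written as $z=\sum_{j\neq i}(z_i-z_j)v_j$. Hence the cone over $V_i$ is generated by the vectors $v_j$, $j\neq i$. The function $z\mapsto z\cdot y+t|z|$ is non-negative on this cone and vanishes at $x$. Differentiating it at $x$ in the direction $v_j$, and then exchanging the roles of $x$ and $y$, we obtain for $j\neq i$
\begin{align*}
y_j+tx_j&\leq 0,\quad\text{with equality if }x_j<x_i,\\
x_j+ty_j&\leq 0,\quad\text{with equality if }y_j<y_i.
\end{align*}
In particular, no $j\neq i$ has both $x_j=x_i$ and $y_j=y_i$. It follows that for every $j\neq i$, the pair $(x_j,y_j)$ is one of
$$
(x_i,-x_i/t),\qquad(-y_i/t,y_i),\qquad(0,0).
$$
Suppose that the first pair occurs $k$ times and the second $l$ times, so that $k+l\leq d$. The coordinates of $x$ and of $y$ have zero sum. Thus $t(k+1)x_i=ly_i$ and $t(l+1)y_i=kx_i$. Hence $k,l\geq 1$ and
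$$
t^2=\frac{k}{k+1}\cdot\frac{l}{l+1}.
$$
The function $\ln\frac{k}{k+1}$ is strictly increasing and strictly concave for $k>0$. Therefore the right-hand side is at most $c_d^2$, with equality only for $\{k,l\}=\{r,s\}$. We conclude that $t=c_d$ and that the pair $(0,0)$ does not occur. Then $x=p_X$ and $y=p_{X^i}$ for $X=\{j : x_j=x_i\}$.
\end{proof}

\end{document}
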